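# Near-Linear Elicitation of Necessarily Optimal Matchings for Arbitrary Weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask how much $n$ agents must disclose about their preferences before an optimal allocation of $n$ houses is known. We show that for arbitrary real values, a matching that is necessarily of maximum weight can be elicited with $O(n\log^6 n)$ queries in expectation. Each query is put to the whole group and discloses at most one value. As a consequence, rank-maximal matchings, fair matchings, and optimal matchings under any other scoring rule have near-linear randomized two-party communication complexity. This removes the dependence on the size of the weights from the theorem of Blikstad et al. [FOCS'22], whose method gives nothing better than full disclosure for rank-maximal matchings. We also give a $3$-competitive next-best algorithm for every scoring rule, which addresses a question of Peters [AAAI'22].

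## 1 Introduction

In house allocation, $n$ agents have preferences over $n$ houses and each agent is to receive one house. Many standard objectives ask for a matching of maximum total weight. Examples are utilitarian welfare, *rank-maximality* (Irving et al. 2006) and *fairness* (Huang et al. 2016). The input has $n^2$ entries while the output has only $n$, so one may hope that most of the input never has to be collected.

Suppose, for instance, that a department moves to a new building and wants a rank-maximal allocation of the offices. Instead of collecting rankings, the chair asks for a show of hands: "Does anybody have office 12 among their top three, or office 40 among their top ten?" If hands go up, one person names one such office and its rank. How many questions does the chair need?

Hosseini et al. (2021) formalized the goal as finding a *necessarily optimal* matching, one that is optimal for all preferences consistent with the answers. Peters (2022) gave a $\frac32$-competitive algorithm for rank-maximality when agents reveal their lists from the top, and asked about fair matchings, profile-based matchings and further query models. A constant competitive ratio does not make elicitation cheap, however. In that model even the offline optimum can need $\binom n2$ queries.

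Questions to the whole group are known to help when the weights are small. Blikstad et al. (2022) find a maximum-cardinality matching with $O(n\log^2 n)$ such questions, and they obtain near-linear communication for polynomially bounded integer weights. For weights up to $W$, their cutting-plane method takes on the order of $n\log(nW)$ iterations. The usual weights for rank-maximality have $\log W=\Theta(n\log n)$, so the bound becomes quadratic. Solving one unweighted problem per rank is quadratic as well.

### 1.1 Our Results

Our main result is that the size of the weights is irrelevant. For arbitrary real values, $O(n\log^6 n)$ queries suffice in expectation to find a maximum-weight matching and the VCG payments (Theorem 1). The output is always exactly optimal, and the bound is tight up to the logarithmic factors. It follows from a more general theorem on linear programs with an unknown objective (Theorem 2).

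In particular, a polylogarithmic number of bits per agent suffices on average for rank-maximal and fair matchings, and their two-party communication complexity is near-linear. Finally, we show that the original next-best model admits a $3$-competitive algorithm for every scoring rule (Theorem 3).

| | earlier | this paper | lower bound |
|---|---|---|---|
| Threshold queries, real values | $O(n^2)$ | $O(n\log^6 n)$ | $\Omega(n)$ |
| Two-party bits, rank-maximal or fair | $O(n^2\log n)$ | $O(n\log^6 n)$ | $\Omega(n\log n)$ |
| Next-best competitive ratio, fair | open | $3$ | |

*Table 1: The earlier bounds are those of full disclosure. We know of no published improvement on them by a polynomial factor. The new bounds in the first two rows hold in expectation, with zero error.*

### 1.2 Related Work

Dobzinski, Nisan, and Oren (2014) and Nisan (2021) studied the communication and query complexity of bipartite matching. See Mehra, Mukhopadhyay, and Shah (2026) for recent work on rounds. The closest results to ours are those of Blikstad et al. (2022) and of Cheng et al. (2026), whose protocol for negative-weight shortest paths uses $O(n\log^2(nW))$ bits. For linear programs in dimension $d$, the methods of Clarkson (1995) and of Dadush, Végh, and Zambelli (2022) do not depend on the size of the right-hand sides, but their bounds are at least quadratic in $d$. Stable matching needs $\Omega(n^2)$ bits (Gonczarowski et al. 2015).

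Our proof borrows several tools. Like Blikstad et al., we work with the dual program. The path we follow is a relative of the inscribed-ellipsoid method (Tarasov, Khachiyan, and Erlikh 1988) and of the weighted central path of Lee and Sidford (2014). Charging the movement of a regularized optimum to the drop in its value is used in decremental matching (Jambulapati et al. 2022). We also use the chaining argument of Rademacher and Menshov, and a shift of exponentially distributed noise as in Kalai and Vempala (2005). The new point is that a randomly perturbed path of this kind meets only near-linearly many constraints over its whole length.

## 2 Preliminaries

Let $A$ be a set of $n\ge2$ agents and $H$ a set of $n$ houses. Each pair $e=(a,h)$ has a *value* $v_e\in\mathbb R$, known only to $a$. The *weight* of a matching is the sum of its values. The dual of the maximum-weight matching problem is to minimize $\sum_i y_i$ over $y\in\mathbb R_{\ge0}^{A\cup H}$ subject to $y_a+y_h\ge v_{(a,h)}$. The house coordinates of an optimal $y$ are *Walrasian prices*. Those of least sum are the VCG payments (Leonard 1983).

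**Scoring rules.** In the ordinal setting each agent ranks all houses strictly. A *scoring rule* is a known sequence $\sigma_1>\dots>\sigma_n>0$, and we set $v_{(a,h)}=\sigma_{\operatorname{rank}(a,h)}$. All maximum-weight matchings are then perfect.

- A *rank-maximal* matching maximizes the number of first choices, then the number of second choices, and so on. This is the rule $\sigma_r=(n+1)^{n-r}$.
- A *fair* matching is a perfect matching that minimizes the number of last choices, then the number of second-to-last choices, and so on. This is the rule $\sigma_r=(n+1)^{n+1}-(n+1)^r$.

**Elicitation Protocols.** We consider three models. In all of them only queries or bits are counted, and computation is free.

- In the *threshold-query* model, a query announces a threshold $\theta_e\in[-\infty,\infty]$ for every pair. The answer is an arbitrary pair $e$ with $v_e>\theta_e$ together with $v_e$, or the statement that no such pair exists. In the ordinal setting, thresholds and answers are simply ranks. For values in $\{0,1\}$ this is the OR-query model on arbitrary edge sets (Nisan 2021; Blikstad et al. 2022), up to a binary search for the pair.
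- In the *two-party* model, the pairs and their values are divided between two players, who both have to learn the output.
- In the *next-best* model (Hosseini et al. 2021), a query asks one agent for the best house she has not yet named.

A matching is *necessarily optimal* if it has maximum weight for every input consistent with the answers. A next-best algorithm is *$\alpha$-competitive* if it asks at most $\alpha\cdot\mathrm{OPT}$ queries. Here $\mathrm{OPT}$ is the least number of queries after which a necessarily optimal matching exists for the given input.

## 3 Maximum-Weight Matchings

This section proves our main theorem.

**Theorem 1.** *For arbitrary real values, there is a randomized algorithm in the threshold-query model that always outputs a necessarily optimal matching and the Walrasian prices of least sum. It asks $O(n\log^6 n)$ queries in expectation.*

It is convenient to work with general linear programs. Let $E$ be a set of $m\ge2$ *columns*. Column $e$ has a known nonzero vector $\chi_e\in\mathbb Z_{\ge0}^d$ and an unknown value $v_e\in\mathbb R$, accessed by threshold queries. Let $b\in\mathbb R_{>0}^d$ be known, with largest entry $B$. We add a set $E_0$ of $d$ *slack columns*, which are the unit vectors and have value $0$. For $K\subseteq E$, let $\mathrm{LP}(K)$ be the program

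$$\operatorname{val}(K)=\max\Big\{\sum_{e\in K\cup E_0}v_ex_e\ :\ \sum_{e\in K\cup E_0}x_e\chi_e=b,\ x\ge0\Big\}.$$

It is feasible and bounded. Its dual minimizes $b\cdot y$ subject to $\chi_e\cdot y\ge v_e$ for all $e\in K\cup E_0$.

For $\delta>0$, call the instance *$\delta$-nondegenerate* if some optimal solution of $\mathrm{LP}(E)$ is at least $\delta$ on $d$ linearly independent columns. Put
$$\Lambda=d\,\big(3+\ln(B/\delta)\big),\qquad L=\lceil\log_2m\rceil,\qquad \varepsilon=1/L.$$

**Theorem 2.** *Algorithm 1 below always returns a set $K$ of columns with known values such that $\operatorname{val}(K)=\operatorname{val}(E)$. On a $\delta$-nondegenerate instance, the expected size of $K$ is $O(\Lambda L^4)$ and the expected number of queries is $O(\Lambda L^5)$.*

We first show how this implies the main theorem.

*Proof of Theorem 1.* Take $d=2n$, and let $\chi_{(a,h)}$ be the indicator vector of $\{a,h\}$. Let $\delta=1/(2n)$. Set $b_a=1$ for agents and $b_h=1+\delta$ for houses.

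View the slack column of $i\in A\cup H$ as an edge from $i$ to an extra root. After negating the rows of the houses, the constraint matrix is the incidence matrix of a directed graph with the root's row removed. Hence the bases are the spanning trees.

Suppose that deleting a tree edge separates $i$ agents and $j$ houses from the root. The basic solution then has the entry $\pm(i-j-j\delta)$ on this edge. If $j=0$ then $i\ge1$, and otherwise $j\delta\in[\delta,\frac12]$. So every basic entry of a basic feasible solution is at least $\delta$. Theorem 2 therefore applies with $\Lambda=O(n\log n)$ and $L=O(\log n)$, which gives the query bound.

Now take an optimal basic solution of $\mathrm{LP}(K)$. It is also optimal for $\mathrm{LP}(E)$. By complementary slackness, an optimal dual solution $y^*$ of $\mathrm{LP}(E)$ satisfies $\chi_e\cdot y^*=v_e$ on the whole tree. These known equations determine $y^*$.

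Replacing $b$ by the all-ones vector changes each basic entry by at most $\frac12$ and makes it an integer. The entries therefore stay nonnegative and describe a matching $M$. Since $M$ is complementary to $y^*$, both are optimal for the matching problem. Moreover, $y^*$ minimizes $\sum_iy_i+\delta\sum_{h\in H}y_h$, so its prices have the least sum among all optimal dual solutions.

Any input consistent with the answers admits the same run, and hence the same output. Thus $M$ is necessarily optimal. ∎

### 3.1 A Path of Ellipsoids

We multiply all values by a parameter $t$ that runs from $0$ to $\infty$. As $t$ grows, ever smaller differences between values begin to matter. For each $t$ we choose an ellipsoid in the dual space that has a large volume and a center of small dual cost. Each constraint pushes back on the ellipsoid once it comes close, and the meaning of "close" is slightly random.

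Formally, draw independent *shifts* $\xi_e\in\{0,\varepsilon,2\varepsilon,\dots,1\}$ for $e\in E$, with
$$\Pr[\xi_e=j\varepsilon]=2^{-j-1}\quad(0\le j<L),\qquad \Pr[\xi_e=1]=2^{-L}\le 1/m.$$
Set $\xi_e=3$ for $e\in E_0$.

Fix $K\subseteq E$ and $t\ge0$. A *state* is a pair $z=(y,Q)$ with $y\in\mathbb R^d$ and $Q$ a positive definite $d\times d$ matrix. It is *admissible* if $s_e:=\chi_e\cdot y-tv_e$ is positive for all $e\in K\cup E_0$. For these columns define the *load* and the *pressure*
$$\ell_e=\xi_e+\ln\frac{\sqrt{\chi_e^\top Q\chi_e}}{s_e},\qquad w_e=\max(\ell_e,0).$$
We minimize, over admissible states, the continuously differentiable function
$$f_{K,t}(z)=b\cdot y-\tfrac12\ln\det Q+\tfrac12\sum_{e\in K\cup E_0}w_e^2 .$$

Let $u_e$ be the unit vector in the direction of $Q^{1/2}\chi_e$. Differentiating with respect to $y$ and $Q$ shows that $z$ is stationary exactly if
$$\sum_e\frac{w_e}{s_e}\chi_e=b\qquad\text{and}\qquad\sum_ew_e\,u_eu_e^\top=I.\tag{1}$$
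The second equation gives $\sum_ew_e=d$ and $w_e\le1$.

The next two lemmas collect the analytic facts we need. Their proofs are in the appendix.

**Lemma 1.** *There is an absolute constant $c\in(0,1]$ with the following property. Let $z$ be stationary for $f=f_{K,t}$, and let $z'$ be admissible, with loads $\ell'_e$ and pressures $w'_e$. Put*
$$D_e=\tfrac12w_e'^2-\tfrac12w_e^2-w_e(\ell_e'-\ell_e).$$

*(a) We have $f(z')-f(z)\ge\sum_eD_e$, and $D_e\ge\frac12(w'_e-w_e)^2$ for every $e$.*

*(b) If $z'\ne z$, then $f(z')>f(z)$.*

*(c) If $0\le\ell_e\le c$, then $f(z')-f(z)-D_e\ge c\,\min\big(|\ell'_e-\ell_e|,\frac12\big)^2$.*

**Lemma 2.** *The function $f_{K,t}$ has exactly one stationary state $z_K(t)$. This state is its minimizer and depends continuously on $t$. The state $z_K(0)$ is given by $y_i=1/b_i$ and $Q=\exp(-4)\operatorname{diag}(y_i^2)$, and in it every column of $E$ has negative load.*

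### 3.2 The Algorithm

We call $z_E(\cdot)$ the *true path*. A column $e\in E$ is *touched* if its load is nonnegative somewhere on the true path. Columns of negative load do not appear in (1), so we can hope to follow the true path while knowing only the touched columns.

Suppose the values in $K$ are known. For $e\in E\setminus K$ and $t>0$, write $z_K(t)=(y,Q)$ and define
$$\theta_e(t)=\frac{\chi_e\cdot y-\exp(\xi_e)\sqrt{\chi_e^\top Q\chi_e}}{t},\qquad \tau_e=\inf\{t>0:v_e>\theta_e(t)\},$$
with $\inf\emptyset=\infty$. The function $\theta_e$ is known to the algorithm. The inequality $v_e\le\theta_e(t)$ says exactly that $s_e>0$ and $\ell_e\le0$ in the state $z_K(t)$. By Lemma 2, $\theta_e$ is continuous and tends to $\infty$ as $t\to0$, so $\tau_e>0$.

The algorithm repeatedly adds a column with the smallest $\tau_e$.

---

**Algorithm 1:** Elicitation in the threshold-query model

**Input:** The vectors $\chi_e$ and $b$.
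**Output:** A set $K$ with $\operatorname{val}(K)=\operatorname{val}(E)$.

1. Draw the shifts and set $K\gets\emptyset$.
2. Compute the functions $\theta_e$ for the current $K$, and set $T\gets\infty$.
3. Order $E\setminus K$ uniformly at random and cut it into blocks of sizes $1,1,2,4,\dots$ (the last block may be shorter).
4. For each block in turn, repeat the following until no column is returned:
   - ask the query with thresholds $\inf_{0<t<T}\theta_e(t)$ on the block and $\infty$ elsewhere;
   - if $e$ is returned, set $T\gets\tau_e$ and $e^*\gets e$.
5. If $T=\infty$, return $K$. Otherwise add $e^*$ to $K$ and go to line 2.

---

**Lemma 3.** *Algorithm 1 adds only touched columns, and it returns a set $K$ with $\operatorname{val}(K)=\operatorname{val}(E)$. Conditioned on everything before it, each pass through lines 2–5 asks at most $2(L+1)$ queries in expectation.*

*Proof.* A column of the current block exceeds its threshold exactly if $\tau_e<T$. So line 4 ends with $T=\min_{e\notin K}\tau_e$.

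No column is returned twice in a pass, and a returned column has a smaller $\tau_e$ than all columns in earlier blocks. If there are $k$ earlier columns, a given position has this property with probability at most $1/(k+1)$, and the block has at most $k+1$ positions. Each of the at most $L+1$ blocks therefore costs at most two queries in expectation.

Suppose that $T<\infty$ in line 5. By continuity, $v_e\le\theta_e(T)$ for all $e\notin K$, with equality for $e^*$. Hence $z_K(T)$ is admissible for $E$, and all columns of $E\setminus K$ have pressure $0$. It thus satisfies (1) for $E$ and equals $z_E(T)$. The load of $e^*$ in this state is $0$, so $e^*$ is touched.

Suppose that $T=\infty$. Let $t>0$ and $z_K(t)=(y,Q)$. Then $y/t$ is feasible for the dual of $\mathrm{LP}(E)$. By (1), $x_e=w_e/s_e$ is feasible for $\mathrm{LP}(K)$, and
$$b\cdot y-t\sum_ev_ex_e=\sum_ex_es_e=d.$$
So $\operatorname{val}(E)\le\operatorname{val}(K)+d/t$ for every $t>0$. ∎

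### 3.3 Few Columns Are Touched

It remains to count the touched columns, which we do in two steps. First, whatever the shifts are, few columns ever have substantial pressure. Second, random shifts make it unlikely that many more columns are touched than that.

From now on, $w(t)$ is the vector of pressures on the true path, and
$$V(t)=f_{E,t}(z_E(t))-t\operatorname{val}(E).$$
The following lemma is the reason why the size of the values plays no role.

**Lemma 4.** *On a $\delta$-nondegenerate instance, for all $0\le t\le t'$,*
$$\|w(t)-w(t')\|_2^2\le4\big(V(t)-V(t')\big)\qquad\text{and}\qquad V(0)-V(t)\le\Lambda .$$

*Proof.* Let $z_E(t)=(y,Q)$, and let $y^*$ be an optimal dual solution of $\mathrm{LP}(E)$. At time $t'$, consider the state $\tilde z=(y+(t'-t)y^*,Q)$. Its slacks are
$$s_e+(t'-t)(\chi_e\cdot y^*-v_e)\ge s_e.$$
So $\tilde z$ is admissible and its pressures satisfy $0\le\tilde w\le w(t)$. Put $\tilde V=f_{E,t'}(\tilde z)-t'\operatorname{val}(E)$. Since $b\cdot y^*=\operatorname{val}(E)$,
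$$V(t)-\tilde V=\tfrac12\sum_e\big(w_e(t)^2-\tilde w_e^2\big)\ge\tfrac12\|w(t)-\tilde w\|_2^2 .$$
Lemma 1(a), applied at $z_E(t')$, gives $\tilde V-V(t')\ge\frac12\|\tilde w-w(t')\|_2^2$. The first claim follows by adding the two inequalities and using $\|p+q\|^2\le2\|p\|^2+2\|q\|^2$.

For the second claim, let $x^*$ be an optimal solution that is at least $\delta$ on a set $S$ of $d$ linearly independent columns. Then
$$b\cdot y-t\operatorname{val}(E)=\sum_ex_e^*s_e\ge\delta\sum_{e\in S}s_e .$$
The matrix $Z$ with columns $\chi_e$, $e\in S$, is integral and nonsingular. By Hadamard's inequality,
$$\det Q\le\det(Z^\top QZ)\le\prod_{e\in S}\chi_e^\top Q\chi_e .$$
The shifts are nonnegative, so $\frac12\ln\det Q\le\sum_{e\in S}(w_e+\ln s_e)$. Consequently
$$V(t)\ge\sum_{e\in S}\Big(\delta s_e-\ln s_e+\tfrac12w_e^2-w_e\Big)\ge d\Big(1+\ln\delta-\tfrac12\Big).$$
The explicit state in Lemma 2 gives $V(0)=\frac72d+\sum_i\ln b_i\le d(\frac72+\ln B)$. Subtracting proves the claim. ∎

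**Lemma 5.** *On a $\delta$-nondegenerate instance, and for every choice of the shifts,*
$$\sum_{e\in E}\sup_{t\ge0}w_e(t)^2=O(\Lambda L^2).$$

*Proof.* By Lemmas 2 and 4, $V$ is continuous and non-increasing. Let $t_j$ be the first time at which $V$ equals $V(0)-j\Lambda/2^L$. These times exist for $j=0,\dots,J$, for some largest $J\le2^L$. Note that $w_e(t_0)=0$ for $e\in E$.

For each dyadic interval $[p,q]=[k2^i,(k+1)2^i]\subseteq[0,J]$, consider the increment $w(t_q)-w(t_p)$. For fixed $i$, the squared norms of these increments sum to at most $4\Lambda$ by Lemma 4. There are at most $L+1$ values of $i$, and every interval $[0,j]$ splits into at most $L+1$ dyadic intervals. Applying the Cauchy–Schwarz inequality in each coordinate gives
$$\sum_{e\in E}\max_jw_e(t_j)^2\le(L+1)\sum_{[p,q]}\|w(t_q)-w(t_p)\|_2^2\le4\Lambda(L+1)^2 .$$

For every $t$ there is a $j$ with $|V(t)-V(t_j)|\le\Lambda/2^L\le\Lambda/m$. For this $j$, Lemma 4 gives $(w_e(t)-w_e(t_j))^2\le4\Lambda/m$ for every $e$. The sum in the statement is thus at most $8\Lambda(L+1)^2+8\Lambda$. ∎

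Let $\eta=c\varepsilon/10$, with $c$ from Lemma 1. Call $e\in E$ *heavy* if $w_e(t)>\eta$ for some $t$. By Lemma 5 there are $O(\Lambda L^4)$ heavy columns. We now show that a touched column is at most one step of its shift away from being heavy.

**Lemma 6.** *Let the shifts $\xi^+$ arise from $\xi$ by increasing $\xi_e$ by $\varepsilon$. If $e$ is touched under $\xi$, then it is heavy under $\xi$ or under $\xi^+$.*

*Proof.* Assume that $e$ is heavy under neither. Fix a time $t$ at which its load under $\xi$ is nonnegative. Let $z$ and $z^+$ be the states of the two true paths at time $t$. Let $\ell$ and $\ell^+$ be the respective loads of $e$, and let $w$ and $w^+$ be the pressures. Then $0\le\ell\le\eta$ and $\ell^+\le\eta$.

Under either fixed choice of shifts, moving from $z$ to $z^+$ lowers the load of $e$ by
$$\mu=\ell+\varepsilon-\ell^+\ge\varepsilon/2.$$
Let $F$ be $f_{E,t}$ without the term $\frac12w_e^2$. Neither $F$ nor admissibility depends on $\xi_e$. Lemma 1(c) at $z$ under $\xi$, and Lemma 1(a) at $z^+$ under $\xi^+$, give
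$$F(z^+)-F(z)-w\mu\ge c\varepsilon^2/4,\qquad F(z)-F(z^+)+w^+\mu\ge0 .$$
Adding these yields $w^+\mu\ge c\varepsilon^2/4$. In particular $\ell^+>0$, so $\mu\le\eta+\varepsilon\le2\varepsilon$. But then $w^+\mu\le2\eta\varepsilon=c\varepsilon^2/5$, a contradiction. ∎

*Proof of Theorem 2.* For $j<L$ we have $\Pr[\xi_e=j\varepsilon]\le2\Pr[\xi_e=(j+1)\varepsilon]$. The shifts are independent, so Lemma 6 gives
$$\Pr[e\text{ is touched}]\le\Pr[\xi_e=1]+3\Pr[e\text{ is heavy}].$$
Summing over $e\in E$, the expected number of touched columns is $1+O(\Lambda L^4)$. The theorem now follows from Lemma 3. ∎

## 4 Rank-Maximal and Fair Matchings

We now return to ordinal preferences. Theorem 1 places no restriction on the values, so it covers all scoring rules at once.

**Corollary 1.** *For every scoring rule, and in particular for rank-maximality and fairness, a necessarily optimal matching can be elicited with $O(n\log^6n)$ threshold queries in expectation. Each answer has $O(\log n)$ bits. Every algorithm that is always correct needs $\Omega(n)$ queries in expectation on some input.*

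*Proof.* The upper bound is Theorem 1, since a value is specified by its rank. For the lower bound, let the first choices form a uniformly random bijection between $A$ and $H$. This bijection is the only optimal matching and has entropy $\log_2 n!$, while a query has at most $n^3+1$ possible answers. ∎

**Corollary 2.** *Two players can find a maximum-weight matching for arbitrary real values, with zero error, by exchanging $O(n\log^5n)$ input values and $O(n\log^6n)$ further bits in expectation. For every scoring rule, $O(n\log^6n)$ bits in total suffice in expectation, and $\Omega(n\log n)$ are necessary.*

*Proof.* Give each player her own copy of every column, with value $-1$ if she does not hold the pair. Parallel columns do not affect the proof of Theorem 1. Each player draws the shifts of her own columns.

In each pass of Algorithm 1, each player sends her column of smallest finite $\tau_e$, if she has one, with its value and its shift. Both then know a column of smallest $\tau_e$ overall and add it to $K$. By Lemma 3 and the count of touched columns, there are $O(n\log^5n)$ passes in expectation. Under a scoring rule, a value is sent as a rank.

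For the lower bound, use the random input from Corollary 1 and give each player half of the agents. Each player must learn the first choices of the other half. ∎

The next-best model does not allow such savings. At most one agent can be matched to a house she has not named, since two such agents might both rank their houses last and gain by swapping. If all agents have the same ranking, we therefore get $\mathrm{OPT}\ge1+\dots+(n-1)$. One can nevertheless always come close to $\mathrm{OPT}$. The proof is in the appendix.

**Theorem 3.** *For every scoring rule there is a deterministic next-best algorithm that elicits a necessarily optimal matching with at most $\mathrm{OPT}+2(n-1)\le3\,\mathrm{OPT}$ queries.*

## 5 Discussion

The amount of information that must be disclosed to find an optimal assignment is near-linear, whatever the weights are. Our result has three limitations, each of which suggests a question.

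First, a threshold query is addressed to all agents, and those who stay silent are not charged. We do not know whether near-linearly many queries suffice for arbitrary weights when every query goes to a single agent, as in the demand-query model of Nisan (2021).

Second, we only count queries and bits. Algorithm 1 uses the exact path $z_K(\cdot)$, and we make no claim about its running time.

Third, the bound on touched columns relies on the random shifts. It would be interesting to have a deterministic protocol, and to reduce the exponent of the logarithm, which we have not optimized.

## Appendix: Missing Proofs

### Proof of Lemma 1

Write $z=(y,Q)$ and
$$z'=\big(y+Q^{1/2}\Delta,\ Q^{1/2}\exp(2X)\,Q^{1/2}\big),$$
where $\Delta\in\mathbb R^d$ and $X$ is symmetric. Let $N^2=\|\Delta\|_2^2+\|X\|_F^2$. For each column in $K\cup E_0$ define
$$\alpha_e=\ln\frac{s'_e}{s_e}=\ln\big(1+\exp(\ell_e-\xi_e)\,u_e\cdot\Delta\big),$$
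$$\beta_e=\tfrac12\ln\big(u_e^\top\exp(2X)u_e\big),\qquad \gamma_e=\beta_e-u_e^\top Xu_e .$$
Then $\ell'_e-\ell_e=\beta_e-\alpha_e$.

Fix an orthonormal eigenbasis of $X$. Let $Y_e$ be a random eigenvalue, chosen with probability equal to the squared coordinate of $u_e$ along its eigenvector. Then
$$\mathbb EY_e=u_e^\top Xu_e,\qquad \mathbb EY_e^2=\|Xu_e\|_2^2,\qquad \gamma_e=\tfrac12\ln\mathbb E\exp\big(2(Y_e-\mathbb EY_e)\big)\ge0 .$$

**Part (a).** By (1), the term $b\cdot y$ increases by $\sum_ew_e(\exp(\alpha_e)-1)$ from $z$ to $z'$. The term $\frac12\ln\det Q$ increases by $\operatorname{tr}X=\sum_ew_eu_e^\top Xu_e$. By definition, $\frac12w_e^2$ increases by $D_e+w_e(\beta_e-\alpha_e)$. Together,
$$f(z')-f(z)=G+\sum_eD_e,\qquad G:=\sum_ew_e\big(\exp(\alpha_e)-1-\alpha_e+\gamma_e\big)\ge0.\tag{2}$$
If $\ell_e\ge0>\ell'_e$, then $D_e=\frac12w_e^2+w_e|\ell'_e|$. In all other cases $D_e=\frac12(w'_e-w_e)^2$. This proves (a).

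**A local estimate.** Assume $N\le\frac1{10}$. All constants hidden below are absolute. Consider a column with $\ell_e\ge0$. Then $\ell_e\in[0,1]$ and $\xi_e\in[0,3]$, so $\exp(\ell_e-\xi_e)$ lies between $\exp(-3)$ and $\exp(1)$. It follows that
$$|\alpha_e|\le4N,\qquad|\beta_e|\le N,\qquad|\ell'_e-\ell_e|\le5N\le\tfrac12.\tag{3}$$
It also follows that $(u_e\cdot\Delta)^2$, $\alpha_e^2$ and $\exp(\alpha_e)-1-\alpha_e$ agree up to constant factors.

Since $|Y_e|\le\frac1{10}$, we have $\gamma_e=\Theta(\operatorname{Var}Y_e)$ and $\gamma_e\le\frac15$. Hence
$$\|Xu_e\|_2^2=\operatorname{Var}Y_e+(\beta_e-\gamma_e)^2=O\big(\gamma_e+\alpha_e^2+(\ell'_e-\ell_e)^2\big).$$
By (1), $N^2=\sum_ew_e\big((u_e\cdot\Delta)^2+\|Xu_e\|_2^2\big)$. So there is an absolute constant $c_0\in(0,1]$ with
$$c_0N^2\le G+\tfrac12\sum_ew_e(\ell'_e-\ell_e)^2.\tag{4}$$

We also have
$$D_e\ge\tfrac12w_e(\ell'_e-\ell_e)^2\quad\text{for every }e.\tag{5}$$
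This is clear if $w_e=0$. If $w_e>0$ and $\ell'_e\ge0$, it follows from $w_e\le1$. If $w_e>0$ and $\ell'_e<0$, then $D_e\ge\frac12w_e|\ell'_e-\ell_e|$, and it follows from (3).

Set $c=c_0/50$. From (2), (4) and (5) we obtain
$$f(z')-f(z)\ge c_0N^2.\tag{6}$$
If $0\le\ell_e\le c$, we use (5) for all other columns and (3) for $e$, and obtain
$$f(z')-f(z)-D_e\ge c_0N^2-\tfrac{25}2cN^2\ge\tfrac12c_0N^2.\tag{7}$$

**Parts (b) and (c).** For arbitrary $N$, replace $(\Delta,X)$ by $(\lambda\Delta,\lambda X)$ with $\lambda\in[0,1]$. The slacks are affine in $\lambda$, so all these states are admissible. The terms $b\cdot y$ and $\ln\det Q$ are affine in $\lambda$ as well. Every load is convex in $\lambda$, being a log-sum-exp function minus the logarithm of an affine function. Hence every squared pressure is convex.

The left side of (6) is therefore convex in $\lambda$. So is the left side of (7), where up to a constant the term $\frac12w_e'^2$ is replaced by $w_e\ell'_e$. Both vanish at $\lambda=0$ and are nonnegative by (a), so both are non-decreasing in $\lambda$.

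Thus (6) and (7) hold for all admissible $z'$ with $N$ replaced by $\bar N=\min(N,\frac1{10})$. This proves (b). By (3), $\bar N\ge\frac15\min(|\ell'_e-\ell_e|,\frac12)$, so (7) proves (c). ∎

### Proof of Lemma 2

Identify the slack columns with the coordinates $i=1,\dots,d$. Their slacks are the $y_i$, and $\frac12\ln Q_{ii}=\ell_i-3+\ln y_i$. Let $C$ be the matrix with entries $Q_{ij}/\sqrt{Q_{ii}Q_{jj}}$. Then
$$f_{K,t}(z)=\sum_i(b_iy_i-\ln y_i)+\sum_i\Big(\tfrac12w_i^2-\ell_i+3\Big)-\tfrac12\ln\det C+\tfrac12\sum_{e\in K}w_e^2 .$$
Since $\det C\le1$, every term is bounded below. An upper bound on $f_{K,t}$ therefore bounds every term from above.

Such a bound confines each $y_i$ to a compact subset of $(0,\infty)$ and each $\ell_i$ to a bounded interval. It also keeps $\det C$ away from $0$, while $\operatorname{tr}C=d$. So $Q$ stays in a compact set of positive definite matrices. The last sum then keeps every $s_e$ away from $0$. Hence, for $t$ in a compact interval, the sublevel sets of $(t,z)\mapsto f_{K,t}(z)$ are compact.

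Admissible states exist, because the $\chi_e$ are nonnegative and nonzero, and they form an open set. So a minimizer exists and is stationary. By Lemma 1(b) it is the only stationary state.

Let $t_k\to t$. For large $k$, the state $z_K(t)$ is admissible at time $t_k$, so
$$\limsup_kf_{K,t_k}(z_K(t_k))\le f_{K,t}(z_K(t)).$$
By compactness, every subsequence of $z_K(t_k)$ has a limit point. Such a point minimizes $f_{K,t}$ and thus equals $z_K(t)$. This proves continuity.

In the state given for $t=0$, every slack column has load $1$. For $e\in E$ we have $\sqrt{\chi_e^\top Q\chi_e}\le\exp(-2)\,\chi_e\cdot y$, so $\ell_e\le\xi_e-2<0$. The state therefore satisfies (1). ∎

### Proof of Theorem 3

We use the costs $\kappa_r=-\sigma_r$, which increase with $r$, and write $\operatorname{cost}(a,h)=\kappa_{\operatorname{rank}(a,h)}$.

**The algorithm.** Let $k_a$ be the number of queries asked to $a$ so far. Once $k_a=n-1$, her whole list is known. Form an auxiliary instance in which each agent may take any house of known rank at its cost. An agent with $k_a\le n-2$ may also take a private *placeholder* of cost $\kappa_{k_a+1}$. Compute a cheapest assignment $R$ of all agents. If $R$ uses no placeholder, output it. Otherwise query an agent who takes her placeholder, and repeat.

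Under any completion of the lists, every perfect matching yields an auxiliary assignment of no larger cost. So the output is necessarily optimal.

**Prices from the offline solution.** Let an optimal offline solution ask $k^*_a\le n-1$ queries to each agent $a$ and output the matching $M$. Define $\operatorname{cost}'(a,h)=\kappa_{k^*_a+1}$ if $h\neq M(a)$ and $h$ is not among the $k^*_a$ houses named by $a$. Let $\operatorname{cost}'(a,h)=\operatorname{cost}(a,h)$ otherwise. Then $\operatorname{cost}'\le\operatorname{cost}$, with equality on $M$.

We claim that $M$ is optimal for $\operatorname{cost}'$. Suppose a perfect matching $M'$ were cheaper. For each agent $a$ such that $M'(a)\ne M(a)$ and $M'(a)$ is unnamed, move $M'(a)$ up to position $k^*_a+1$ in her true list. This is consistent with the offline answers. It does not lower the cost of $M$, and it gives $M'$ the cost $\operatorname{cost}'(M')$. Then $M$ would not be necessarily optimal, which proves the claim.

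By duality there are prices $p$ such that
$$\pi_a:=\operatorname{cost}(a,M(a))+p_{M(a)}\le\operatorname{cost}'(a,h)+p_h\le\operatorname{cost}(a,h)+p_h\quad\text{for all }a,h.$$
Shift the prices so that $p\ge0$ and $p_{h_0}=0$ for some house $h_0$. For every agent with $M(a)\ne h_0$ we get
$$\pi_a\le\operatorname{cost}'(a,h_0)\le\kappa_{k^*_a+1}.\tag{8}$$

**Counting queries.** Suppose that $a_1=a$ takes her placeholder in $R$. Let $a_1$ take $M(a_1)$ instead, let the displaced agent $a_2$ take $M(a_2)$, and so on. Stop at the first agent $a_j$ for whom the rank of $M(a_j)$ is unknown or $M(a_j)$ is unused by $R$. In the former case she takes her placeholder, and otherwise she takes $M(a_j)$. Either way her cost is at most $\operatorname{cost}(a_j,M(a_j))\le\pi_{a_j}$. No agent repeats, because $a_1$ held no house.

The new cost of these agents is at most
$$\sum_{i\le j}\pi_{a_i}-\sum_{i<j}p_{M(a_i)}.$$
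Their cost in $R$ is at least
$$\kappa_{k_a+1}+\sum_{i=2}^j\big(\pi_{a_i}-p_{M(a_{i-1})}\big).$$
Since $R$ is cheapest, $\kappa_{k_a+1}\le\pi_a$.

By (8), an agent with $M(a)\neq h_0$ is therefore queried only while $k_a\le k^*_a$, so at most $k^*_a+1$ times. The one remaining agent is queried at most $n-1$ times. The total is at most $\mathrm{OPT}+2(n-1)$. Finally, $\mathrm{OPT}\ge n-1$, because two unqueried agents might each rank the other's house first. ∎
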